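\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the small cap square function estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan determined, up to a factor $R^\epsilon$, the best constant in
\[ \|f\|_p\le C\Big\|\big(\sum_\ga|f_\ga|^2\big)^{1/2}\Big\|_p \]
for small caps $\ga$ on the parabola and on the light cone in $\R^3$. We give a short proof of both theorems in their full range, with a logarithmic loss. Apart from basic Fourier analysis, the only result quoted is the Riesz--Thorin theorem. No wave envelope estimate is used, and the $L^4$ estimate for the cone is proved along the way.
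\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f=\sum_\ga f_\ga$, where the pieces $f_\ga$ have frequencies in boxes $\ga$ covering the $R^{-1}$-neighborhood of a curve or surface. A square function estimate bounds $\|f\|_p$ by a multiple of $\|(\sum_\ga|f_\ga|^2)^{1/2}\|_p$.

For caps of the canonical width $R^{-1/2}$, the basic exponent is $p=4$. The estimate for the parabola goes back to Fefferman and C\'ordoba \cite{F,C79}. For the cone it is due to Guth, Wang and Zhang \cite{GWZ}, who derived it from their wave envelope estimate. Cushman, Demeter and Wu \cite{CDW} recently found an elementary proof, based on interlacing, with the sharp loss $(\log R)^{1/4}$.

Narrower caps were introduced in decoupling theory by Demeter, Guth and Wang \cite{DGW}, and Gan \cite{Gan} found the sharp square function estimates for them at every $p\ge2$. His proof for the parabola uses a broad--narrow reduction, localization, rescaling and bilinear restriction. Kim, Wang and Yeung \cite{KWY} refined that method to give a logarithmic loss. His proof for the cone rests on the wave envelope estimate of \cite{GWZ} when $p\le4$, and on its amplitude dependent version, due to Guth and Maldague \cite{GM}, when $4\le p\le8$. Those two papers use long inductions on scales.

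Our aim is to prove Gan's theorems directly. We state them first, and then prove two interpolation lemmas. Sections \ref{secpar} and \ref{seccone} treat the parabola and the cone. Each opens with the sharp examples, which are not used in the proofs of the upper bounds.

\subsection{Small caps}
In both theorems, $f=\sum_\ga f_\ga$ is any decomposition in which $\wh{f_\ga}$ is supported in the union of $\ga$ and $O(1)$ neighboring caps. This covers sharp cutoffs and smooth partitions of unity. Implicit constants may depend on $p$, but not on $R\ge4$ or on the cap width. We write $X\lessapprox Y$ for $X\lesssim(\log R)^{O(1)}Y$.

\subsubsection{Small caps for parabola}
Let $\cP=\{(t,t^2):|t|\le1\}$ and $1/2\le\alpha\le1$. Vertical lines spaced $R^{-\alpha}$ apart cut the neighborhood $N_{R^{-1}}(\cP)$ into a collection $\Gamma_\alpha(R^{-1})$ of $R^{-\alpha}\times R^{-1}$ caps.

\begin{theorem}\label{thmpar}
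For $2\le p\le\infty$,
\[ \|f\|_{L^p(\R^2)}\lesssim(\log R)^{3/2}\,C_{\alpha,p}(R)\Big\|\big(\sum_{\ga\in\Gamma_\alpha(R^{-1})}|f_\ga|^2\big)^{1/2}\Big\|_{L^p(\R^2)}, \]
where
\[ C_{\alpha,p}(R)=\max\big\{R^{(\alpha-\frac12)(\frac12-\frac1p)},\ R^{\alpha(\frac12-\frac2p)}\big\}. \]
\end{theorem}

\begin{remark}
The two terms agree at $p=4\alpha+2$, and the second is the larger one beyond that exponent. So Theorem \ref{thmpar} contains \cite[Theorem 1]{Gan}.
\end{remark}

\subsubsection{Small caps for cone}
Let $\cC=\{r(\cos\phi,\sin\phi,1):1/2\le r\le1,\ \phi\in\R\}$ and $1/2\le\beta\le1$. Dividing the angle $\phi$ into arcs of length $\sim R^{-\beta}$ cuts $N_{R^{-1}}(\cC)$ into a collection $\Gamma_\beta(R^{-1})$ of $1\times R^{-\beta}\times R^{-1}$ caps.

\begin{theorem}\label{thmcone}
For $2\le p\le\infty$,
\[ \|f\|_{L^p(\R^3)}\lesssim(\log R)\,C_{\beta,p}(R)\Big\|\big(\sum_{\ga\in\Gamma_\beta(R^{-1})}|f_\ga|^2\big)^{1/2}\Big\|_{L^p(\R^3)}, \]
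where
\[ C_{\beta,p}(R)=\begin{cases}
R^{(\beta-\frac12)(1-\frac2p)},&2\le p\le4,\\
R^{\frac\beta2+\frac14-\frac2p},&4\le p\le8,\\
R^{\frac\beta2},&p\ge8.
\end{cases} \]
\end{theorem}

\begin{remark}
This is \cite[Theorem 2]{Gan}, with $\log R$ in place of $R^\epsilon$. The exponent is not convex in $1/p$ at $p=8$, and for this reason interpolation is set aside in \cite{Gan}. Our main observation is that the whole theorem nevertheless follows from the single case $(\beta,p)=(1/2,4)$ by interpolation and Cauchy--Schwarz. For $p\le4$ we pass to small caps and then interpolate with $L^2(\ell^2)$. For $p\ge4$ we interpolate with $L^\infty(\ell^\infty)$ and then pass to small caps. The corner at $p=8$ is just the point where the trivial bound becomes better.
\end{remark}

\subsection{Elementary tools}
Let $\de$ be the cap width, $R^{-\alpha}$ or $R^{-\beta}$, and put
\[ \rho=R^{-1/2},\qquad M=\rho/\de. \]
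Thus $R^{-1}\le\de\le\rho$, and a canonical cap contains about $M$ small caps. For a constant $A\ge1$, on which implicit constants may depend, define
\[ \ga_{\de,A}(t)=\big\{(\xi_0,\xi_1,\xi_2):A^{-1}\le\xi_0\le A,\ |\xi_1-t\xi_0|\le A\de,\ |\xi_2-2t\xi_1+t^2\xi_0|\le A/R\big\}. \]
These are our boxes for the cone. For the parabola, the same symbol denotes the slice $\xi_0=1$, viewed as a subset of $\R^2$.

\begin{definition}
A \emph{$(\de,A)$-family} consists of $\de$-separated points $t_1<\dots<t_n$ in $[-1,1)$ and functions $f_j\in L^2$ with $\supp\wh{f_j}\subset\ga_{\de,A}(t_j)$. We write $f=\sum_jf_j$ and $S=(\sum_j|f_j|^2)^{1/2}$.
\end{definition}

It suffices to prove the theorems for such families. Indeed, Cauchy--Schwarz gives
\begin{equation}\label{trivial}
|f|\lesssim\de^{-1/2}S,
\end{equation}
so we may assume that $R$ is large and $p<\infty$. For the parabola, take $t_j$ to be the first coordinate of the center of a cap. For the cone, treat the two halves separately and rotate so that the central angles lie in $[-\pi/2,\pi/2)$. The linear map $\xi\mapsto(\xi_3+\xi_1,\xi_2,\xi_3-\xi_1)$ sends $r(\cos\phi,\sin\phi,1)$ to $r(1+\cos\phi)(1,t,t^2)$, where $t=\tan(\phi/2)$. Since $\de^2\le R^{-1}\le\de$, in both cases each Fourier support lies in a box $\ga_{\de,A}(t_j)$ with $A=O(1)$. Splitting into $O(1)$ classes makes the $t_j$ $\de$-separated. Finally, to pass from $L^2$ to $L^p$ functions, multiply by $\varphi(\epsilon x)$, where $\varphi(0)=1$ and $\wh\varphi\in C_c^\infty$, and let $\epsilon\to0$.

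We use the Riesz--Thorin theorem for mixed norms \cite{BP}. Let $1\le p_i,q_i\le\infty$, and suppose a linear operator maps $L^{p_i}(\ell^{q_i}_n)$ to $L^{p_i}$ with norm $C_i$ for $i=0,1$. Then, for $0<\vartheta<1$, it maps $L^p(\ell^q_n)$ to $L^p$ with norm at most $C_0^{1-\vartheta}C_1^\vartheta$, where $(\frac1p,\frac1q)=(1-\vartheta)(\frac1{p_0},\frac1{q_0})+\vartheta(\frac1{p_1},\frac1{q_1})$.

The first lemma is a standard fact about translates of a single box. Its decoupling analogue is \cite[Proposition 2.4]{DGW}.

\begin{lemma}\label{flat}
Let $Q\subset\R^2$ be a parallelogram centered at $0$. Suppose that $\supp\wh{F_k}\subset\zeta_k+Q$ for $1\le k\le n$, and that no point lies in more than $\mu$ of the sets $\zeta_k+2Q$. Then for $2\le q<\infty$,
\[ \int\Big|\sum_kF_k\Big|^q\lesssim\mu\,n^{\frac q2-1}\int\Big(\sum_k|F_k|^2\Big)^{q/2}. \]
\end{lemma}

\begin{proof}
Choose $K$ with $\mathbf 1_Q\le\wh K\le\mathbf 1_{2Q}$ and $\|K\|_1\lesssim1$, and let $Tg=\sum_k(e^{2\pi i\zeta_k\cdot x}K)*g_k$. By Plancherel, $T:L^2(\ell^2)\to L^2$ has norm at most $\mu^{1/2}$. Since $|Tg|\le|K|*\sum_k|g_k|$, the norm of $T:L^\infty(\ell^2)\to L^\infty$ is $O(n^{1/2})$. Interpolate, and take $g_k=F_k$.
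\end{proof}

When the boxes rotate, we also need a maximal inequality. This use of a Nikodym maximal function, and logarithmic bounds for such functions, are classical \cite{C79,C82,MSS}. We prove the bound we need by the Rademacher--Menshov argument. For earlier uses of interpolation with square functions for cones, see \cite{GS,JO}.

\begin{lemma}\label{interp}
For either the parabola or the cone, suppose that $\|f\|_4\le D\|S\|_4$ for every $(\de,2A)$-family. Then every $(\de,A)$-family satisfies
\begin{align}
\|f\|_p&\lesssim\big(D\sqrt{\log R}\big)^{2-\frac4p}\,\|S\|_p,&&2\le p\le4,\label{down}\\
\|f\|_p&\lesssim\big(D\sqrt{\log R}\big)^{\frac4p}\,\de^{\frac4p-1}\|S\|_p,&&4\le p<\infty.\label{up}
\end{align}
\end{lemma}

\begin{proof}
For the cone and the parabola respectively, let
\[ L_t\xi=\Big(\xi_0,\frac{\xi_1-t\xi_0}\de,R(\xi_2-2t\xi_1+t^2\xi_0)\Big),\qquad L_t\xi=\Big(\frac{\xi_1}\de,R(\xi_2-2t\xi_1)\Big). \]
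Define $W_j$ by $\wh{W_j}(\xi)=\exp(-\|L_{t_j}\xi\|_{\ell^1})$. In the dual coordinates, $W_j$ is a product of one-dimensional Poisson kernels. So it is positive and even, with integral $1$. Up to a translation, $L_t$ maps $\ga_{\de,A}(t)\subset\ga_{\de,2A}(t)$ to a fixed pair of boxes. Pulling back a fixed smooth cutoff therefore gives kernels $K_j$ with
\[ \mathbf 1_{\ga_{\de,A}(t_j)}\le\wh{K_j}\le\mathbf 1_{\ga_{\de,2A}(t_j)},\qquad|K_j|\lesssim W_j. \]

We claim that
\begin{equation}\label{max}
\big\|\max_j|W_j*w|\big\|_2\lesssim(\log R)\|w\|_2.
\end{equation}
For fixed $\xi$, the function $t\mapsto\|L_t\xi\|_{\ell^1}$ is piecewise quadratic with at most four pieces, so it has at most eight intervals of monotonicity. Hence $\sum_k|\wh{W_{k+1}}(\xi)-\wh{W_k}(\xi)|\le8$. Put $w_B=\sum_{k\in B}(W_{k+1}-W_k)*w$. If $B$ runs over the dyadic blocks of indices of one length, Plancherel gives
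\[ \big\|\max_B|w_B|\big\|_2^2\le\sum_B\|w_B\|_2^2\le64\|w\|_2^2. \]
Each $W_j*w$ is the sum of $W_1*w$ and at most one $w_B$ of each length. There are $O(\log R)$ lengths, so \eqref{max} follows.

By Cauchy--Schwarz, $|K_j*g_j|^2\lesssim W_j*|g_j|^2$. So for $w\ge0$ with $\|w\|_2=1$,
\[ \int\sum_j|K_j*g_j|^2\,w\lesssim\int\Big(\sum_j|g_j|^2\Big)\max_j(W_j*w)\lesssim(\log R)\|g\|_{L^4(\ell^2)}^2. \]
For $g_j\in L^2\cap L^4$, the functions $K_j*g_j$ form a $(\de,2A)$-family. By the hypothesis and duality, the operator $Tg=\sum_jK_j*g_j$ satisfies the second of the three bounds
\[ \|Tg\|_2\lesssim\|g\|_{L^2(\ell^2)},\quad\|Tg\|_4\lesssim D\sqrt{\log R}\,\|g\|_{L^4(\ell^2)},\quad\|Tg\|_\infty\lesssim\de^{-1}\|g\|_{L^\infty(\ell^\infty)}. \]
The first holds because the boxes $\ga_{\de,2A}(t_j)$ have bounded overlap. The third is the triangle inequality.

Now interpolate and take $g_j=f_j$, so that $Tg=f$. The first two bounds give \eqref{down}. The last two give \eqref{up} with $\|(f_j)\|_{L^p(\ell^{p/2})}$ in place of $\|S\|_p$, and this norm is at most $\|S\|_p$ when $p\ge4$.
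\end{proof}

\section{Small cap square function estimate for parabola}\label{secpar}

\subsection{Sharp examples}\label{expar}
We use the bump function examples of \cite{Gan}. Let $M\lesssim n\lesssim\de^{-1}$, and take $n$ consecutive caps with $0\le t_j\lesssim n\de$. Let $\wh{f_j}\ge0$ be a smooth bump of integral $1$, adapted to and supported in the $j$th cap. All frequencies satisfy $|\xi_1|\lesssim n\de$ and $|\xi_2|\lesssim(n\de)^2$. Hence $\operatorname{Re}f_j\ge1/2$ on a common box of volume $\sim(n\de)^{-3}$, and
\begin{equation}\label{example}
\|f\|_p^p\gtrsim n^p(n\de)^{-3},\qquad\|f_j\|_p^p\lesssim R/\de,\qquad S\le n^{1/2}.
\end{equation}

For $n\sim M$, Minkowski's inequality gives $\|S\|_p^p\lesssim M^{p/2}R/\de=M^{p/2+1}R^{3/2}$. Thus $\|f\|_p/\|S\|_p\gtrsim M^{1/2-1/p}$.

For $n\sim\de^{-1}$, use $|f_j(x)|\lesssim(1+\de|x_1+2t_jx_2|+|x_2|/R)^{-10}$. This gives $\int|f_if_j|^2\lesssim\de^{-2}(\de+|t_i-t_j|)^{-1}$, and so $\|S\|_4^4\lessapprox n^4$. For $p\ge4$ we get $\|S\|_p^p\lessapprox n^{p/2+2}$, and thus $\|f\|_p/\|S\|_p\gtrapprox R^{\alpha(1/2-2/p)}$.

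\subsection{Proof of Theorem \ref{thmpar}}
For an interval $I\subset[-1,1)$, let $f_I$ and $S_I$ be the sum and the square function of the $f_j$ with $t_j\in I$.

\medskip
\noindent\fbox{Case 1: $4\le p<\infty$}
\smallskip

We start with an additive form of the Bourgain--Guth broad--narrow inequality \cite{BG}; compare \cite[Section 2.1]{KWY}. Let $s_0\in[\rho,2\rho)$ be a power of $2$. For dyadic $s\in[s_0,1/2]$, let $B_s(x)$ be the maximum of $|f_I(x)f_J(x)|^{1/2}$ over the dyadic intervals $I,J$ of length $s$ with $s\le\dist(I,J)\le2s$. Then
\begin{equation}\label{bn}
|f|\le2\max_{I\text{ dyadic},\,|I|=s_0}|f_I|+2\sum_sB_s.
\end{equation}
To see this, fix $x$, and let $H$ be a union of two adjacent dyadic intervals of length $2s$. Among the four quarters $I$ of $H$, any two with $|f_I(x)|>B_s(x)$ are adjacent. So all such quarters lie in a union $H'$ of two adjacent quarters, and $|f_H(x)|\le|f_{H'}(x)|+2B_s(x)$. Iterating from $H=[-1,1)$ gives \eqref{bn}.

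We estimate every term of \eqref{bn} by Lemma \ref{flat}. If $|t-c|\le2s$, then
\[ \ga_{\de,A}(t)\subset(t,t^2)+Q,\qquad Q=\big\{\eta:|\eta_1|\le A\de,\ |\eta_2-2c\eta_1|\le4A(R^{-1}+s\de)\big\}. \]
First let $I$ have length $s=s_0$ and center $c$. The sets $(t_j,t_j^2)+2Q$ have bounded overlap, as their first coordinates show. Lemma \ref{flat} with $n\lesssim M$ gives $\|f_I\|_p^p\lesssim M^{p/2-1}\|S_I\|_p^p$. Since $\sum_IS_I^p\le S^p$,
\begin{equation}\label{narrow}
\big\|\max_{|I|=s_0}|f_I|\big\|_p^p\lesssim M^{\frac p2-1}\|S\|_p^p.
\end{equation}

Next let $I,J$ be a pair occurring in $B_s$, with $I$ to the left of $J$, and let $c$ be the center of their convex hull. The function $f_If_J$ is a sum of $O((s/\de)^2)$ products $f_if_j$, with Fourier supports in $\zeta_{ij}+2Q$, where $\zeta_{ij}=(t_i+t_j,t_i^2+t_j^2)$. We count overlaps as in the C\'ordoba--Fefferman argument. Suppose that $\zeta_{ij}+4Q$ meets $\zeta_{i'j'}+4Q$. Write $u=t_i-c$ and $v=t_j-c$, and define $u',v'$ likewise. Then
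\[ |(u+v)-(u'+v')|\lesssim\de,\qquad|(u^2+v^2)-(u'^2+v'^2)|\lesssim R^{-1}+s\de. \]
All four numbers are $O(s)$, and both $v-u$ and $v'-u'$ are at least $s$. So the identity $(v-u)^2=2(u^2+v^2)-(u+v)^2$ gives
\[ |(v-u)-(v'-u')|\lesssim\de+(Rs)^{-1}. \]
Given $(i,j)$, there are thus $O(1+(Rs\de)^{-1})$ choices of $i'$, and then $O(1)$ choices of $j'$. Lemma \ref{flat} with $q=p/2$ yields
\[ \int|f_If_J|^{p/2}\lesssim\Phi(s)\int(S_IS_J)^{p/2},\qquad\Phi(s)=\Big(1+\frac1{Rs\de}\Big)\Big(\frac s\de\Big)^{\frac p2-2}. \]
Each interval occurs in at most four pairs, and $(S_IS_J)^{p/2}\le S_I^p+S_J^p$. Summing over the pairs gives $\|B_s\|_p^p\lesssim\Phi(s)\|S\|_p^p$. Since $\Phi$ is a sum of two positive monotone functions,
\[ \Phi(s)\le\Phi(\rho)+\Phi(1)\lesssim M^{\frac p2-1}+\de^{2-\frac p2}\sim C_{\alpha,p}(R)^p. \]
Together with \eqref{bn} and \eqref{narrow}, this proves $\|f\|_p\lesssim(\log R)\,C_{\alpha,p}(R)\|S\|_p$.

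\medskip
\noindent\fbox{Case 2: $2\le p\le4$}
\smallskip

By Case 1, Lemma \ref{interp} applies with $D\sim M^{1/4}\log R$. Then \eqref{down} gives $\|f\|_p\lesssim(\log R)^{3/2}M^{1/2-1/p}\|S\|_p$, as required. \qed

\section{Small cap square function estimate for cone}\label{seccone}

\subsection{Sharp examples}
Define $f_1,\dots,f_n$ as in Section \ref{expar}, now with caps of the cone. The bounds \eqref{example} still hold. With $q_x(t)=x_0+x_1t+x_2t^2$, we have
\[ |f_j(x)|\lesssim\big(1+|q_x(t_j)|+\de|q_x'(t_j)|+|x_2|/R\big)^{-10}. \]
Up to a constant, the integral of a product of such factors is at most the reciprocal of the absolute determinant of any three of the linear forms in $x$ that occur. Put $d_{ij}=\de+|t_i-t_j|$. For $i\le j\le k\le l$ we obtain
\[ \int|f_if_j|^2\lesssim\frac R{d_{ij}},\qquad\int|f_if_jf_kf_l|^2\lesssim\frac1{d_{ij}d_{jl}d_{il}}\le\frac1{d_{ij}d_{jk}d_{kl}}. \]
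Here we used the forms $q_x(t_i),q_x(t_j),x_2/R$ and $q_x(t_i),q_x(t_j),q_x(t_l)$ respectively, replacing a repeated form $q_x(t)$ by $\de q_x'(t)$. When $i=l$, the second bound follows from $R/\de\le\de^{-3}$. Since $\sum_jd_{ij}^{-1}\lessapprox\de^{-1}$,
\[ \|S\|_2^2\lesssim nR/\de,\qquad\|S\|_4^4\lessapprox nR/\de,\qquad\|S\|_8^8\lessapprox n\de^{-3}. \]

We now use H\"older's inequality and \eqref{example}. For $n\sim M$ and $2\le p\le4$, we get $\|S\|_p^p\lessapprox M^2R^{3/2}$, while $\|f\|_p^p\gtrsim M^pR^{3/2}$. For $n\sim\de^{-1}$ and $p\ge4$, we get $\|S\|_p^p\lessapprox n^{p/2}\max\{R^{2-p/4},1\}$, while $\|f\|_p^p\gtrsim n^p$. In each case $\|f\|_p/\|S\|_p\gtrapprox C_{\beta,p}(R)$.

\subsection{Proof of Theorem \ref{thmcone}}
We first prove the $L^4$ estimate for canonical caps. Its two key ideas, Lemma \ref{cross} and the bound \eqref{V} for an antisymmetric sum, are due to Cushman, Demeter and Wu \cite[Sections 2 and 3]{CDW}. They recover $|f|^2$ from the antisymmetric sum by means of a truncated Hilbert transform. We use the identity \eqref{bilinear} and bisection instead, at the price of $(\log R)^{1/2}$ in place of their $(\log R)^{1/4}$.

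All the geometry comes from the linear forms $\lambda_{u,v}(\xi)=\xi_2-(u+v)\xi_1+uv\xi_0$, which satisfy
\begin{equation}\label{taylor}
\lambda_{u,v}(\xi)=(t-u)(t-v)\xi_0+(2t-u-v)(\xi_1-t\xi_0)+(\xi_2-2t\xi_1+t^2\xi_0).
\end{equation}
We say that two pairs of indices $\{a,b\}$ and $\{c,d\}$ \emph{cross} if
\[ (c-a)(c-b)(d-a)(d-b)<0. \]

\begin{lemma}\label{cross}
Consider a $(\rho,A)$-family whose points are $16A^2\rho$-separated. Then
\[ E(a,b;c,d):=\int f_af_b\overline{f_cf_d} \]
vanishes unless the unordered pairs $\{a,b\}$ and $\{c,d\}$ are equal or cross.
\end{lemma}

\begin{proof}
By \eqref{taylor}, every $\xi\in\ga_{\rho,A}(t)$ satisfies
\begin{equation}\label{err}
|\lambda_{u,v}(\xi)-(t-u)(t-v)\xi_0|\le A\rho\,(|t-u|+|t-v|+\rho).
\end{equation}
Since $\xi_0\ge1/A$, it follows that
\begin{equation}\label{sign}
\frac{\lambda_{u,v}(\xi)}{(t-u)(t-v)}\ge\frac1{2A}\qquad\text{if }|t-u|,|t-v|\ge8A^2\rho.
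\end{equation}
If $E\ne0$, then by Plancherel there are points $\xi,\xi',\eta,\eta'$, in the boxes with indices $a,b,c,d$ respectively, such that $\xi+\xi'=\eta+\eta'$.

Suppose that the pairs have no common index and do not cross. By symmetry we may assume that $a\le b$ and $c,d\notin[a,b]$. Take $u=t_a-8A^2\rho$ and $v=t_b+8A^2\rho$. By \eqref{sign}, $\lambda_{u,v}$ is negative at $\xi,\xi'$ and positive at $\eta,\eta'$. This is a contradiction.

Suppose that the pairs have a common index but are not equal, say $a=c$ and $b\ne d$. By symmetry we may assume that $\Delta:=|t_b-t_a|\ge|t_d-t_a|$, which forces $b\ne a$. Take $u=t_a$ and $v=t_d$. By \eqref{err}, $|\lambda_{u,v}|\le2A\rho\Delta$ at each of $\xi,\eta,\eta'$. By \eqref{sign}, $|\lambda_{u,v}(\xi')|\ge8A\rho\Delta$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{L4}
Every $(\rho,A)$-family satisfies $\|f\|_4\lesssim\sqrt{\log R}\,\|S\|_4$.
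\end{proposition}

\begin{proof}
After splitting into $O(1)$ subfamilies, we may apply Lemma \ref{cross}. For an interval $I$ of indices, let $f_I$ and $S_I$ be the sum and the square function over $I$, and put
\[ V_I=\sum_{a,c\in I}\sgn(c-a)\,f_a\overline{f_c},\qquad\text{with }\sgn0=0. \]
This function is purely imaginary, and
\begin{equation}\label{VV}
\int V_IV_J=\sum_{a,c\in I}\ \sum_{b,d\in J}\sgn\big((c-a)(d-b)\big)\,E(a,b;c,d).
\end{equation}

First take $J=I$. On crossing pairs, exchanging $c$ and $d$ preserves $E$ and reverses the sign in \eqref{VV}, so these terms cancel. Only the terms with $c=b\ne a=d$ remain. Hence
\begin{equation}\label{V}
\|V_I\|_2^2=-\int V_I^2=\sum_{a,b\in I,\ a\ne b}\int|f_af_b|^2\le\|S_I\|_4^4.
\end{equation}

Next let $I$ lie to the left of $J$. The integral $\int|f_If_J|^2$ is the sum in \eqref{VV} with the signs removed. Now $(c-b)(d-a)<0$, so the sign is $+1$ whenever the pairs cross. Equal pairs have $a=c$ and $b=d$, and their sign is $0$. Therefore
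\begin{equation}\label{bilinear}
\int|f_If_J|^2=\int S_I^2S_J^2+\int V_IV_J.
\end{equation}
By Cauchy--Schwarz and \eqref{V},
\[ \|f_If_J\|_2^2\le2\|S_I\|_4^2\|S_J\|_4^2\le\|S_I\|_4^4+\|S_J\|_4^4\le\|S_{I\cup J}\|_4^4. \]
Also, $f_I^2$ and $f_J^2$ are orthogonal by Lemma \ref{cross}. Taking $L^2$ norms in $f_{I\cup J}^2=(f_I^2+f_J^2)+2f_If_J$ gives
\[ \|f_{I\cup J}\|_4^2\le\big(\|f_I\|_4^4+\|f_J\|_4^4\big)^{1/2}+2\|S_{I\cup J}\|_4^2. \]
Since $S_I^4+S_J^4\le S_{I\cup J}^4$, induction on $m$ shows that $\|f_I\|_4^2\le(1+2m)\|S_I\|_4^2$ whenever $\#I\le2^m$. The whole family is reached with $m\lesssim\log R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcone}]
Given a $(\de,A)$-family, put $u_k=-1+k\rho$, and let $F_k$ be the sum of the $f_j$ with $t_j\in[u_k,u_{k+1})$. For these $j$, the identity \eqref{taylor} with $u=v=u_k$ shows that $\ga_{\de,A}(t_j)\subset\ga_{\rho,4A}(u_k)$. So the $F_k$ form a $(\rho,4A)$-family with sum $f$. By Cauchy--Schwarz,
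\begin{equation}\label{group}
\Big(\sum_k|F_k|^2\Big)^{1/2}\lesssim M^{1/2}S.
\end{equation}

\medskip
\noindent\fbox{Case 1: $p\ge8$}
\smallskip

The required bound is \eqref{trivial}.

\medskip
\noindent\fbox{Case 2: $2\le p\le4$}
\smallskip

Proposition \ref{L4} and \eqref{group} hold for every $A$. So Lemma \ref{interp} applies at width $\de$ with $D\sim\sqrt{M\log R}$, and \eqref{down} gives
\[ \|f\|_p\lesssim(\log R)\,M^{1-\frac2p}\|S\|_p=(\log R)\,R^{(\beta-\frac12)(1-\frac2p)}\|S\|_p. \]

\medskip
\noindent\fbox{Case 3: $4\le p\le8$}
\smallskip

By Proposition \ref{L4}, Lemma \ref{interp} applies at width $\rho$ with $D\sim\sqrt{\log R}$. Using \eqref{up} for the family $(F_k)$, and then \eqref{group}, we obtain
\[ \|f\|_p\lesssim(\log R)\,\rho^{\frac4p-1}M^{\frac12}\|S\|_p=(\log R)\,R^{\frac\beta2+\frac14-\frac2p}\|S\|_p.\qedhere \]
\end{proof}

\end{document}
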